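\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{theorem}{Theorem}
\newtheorem*{question}{Question}
\numberwithin{equation}{section}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\ep}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title[$L_p$ curvature problem without symmetry]{Prescribed $L_p$ curvature problem without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
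We solve the prescribed $L_p$ curvature problem for arbitrary positive data in the range $1-k<p<k+1$, $p\neq1$. As in the $L_p$-Minkowski problem, the origin is allowed to lie on the hypersurface. The solutions are smooth and strictly convex wherever the support function is positive.
\end{abstract}

\maketitle

\section{Introduction}
Let $S_k$ denote the $k$-th elementary symmetric function of the principal curvatures of a convex hypersurface in $\bbR^{n+1}$, regarded as a function of the outer normal. Hu and Ivaki \cite{HI24} posed the following problem.

\begin{question}
For which positive functions $f$ on $\bbS^n$ does a closed, strictly convex hypersurface exist whose support function $s$ satisfies
\begin{equation}\label{main eq}
fs^{p-1}S_k=1\quad?
\end{equation}
\end{question}

When $k<n$, they answered it under a symmetry assumption.

\begin{theorem}
If $1\le k<n$ and $1<p<k+1$, then \eqref{main eq} has a smooth, origin-symmetric, strictly convex solution for every smooth, positive, even $f$.
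\end{theorem}

The case $p=1$ goes back to B.~Guan and P.~Guan \cite{GG02}, who proved existence for even and, more generally, group invariant data, and showed that existence fails for general $f$. No symmetry is needed for $p>k+1$ \cite{GRW15,BIS21}, nor for $p=k+1$ if $f$ may be multiplied by a constant \cite{Lee23}. For the capillary version of the even problem, see \cite{HI26}. These results leave open the case of general $f$ and $p<k+1$.

For $k=n$, equation \eqref{main eq} is Lutwak's $L_p$-Minkowski problem \cite{Lut93}. There the symmetry assumption was removed by variational methods, at the price of admitting the origin on the boundary of the body; see \cite{CW06,HLYZ05} for $p>1$ and \cite{CW06,CLZ17,CLZ19,BBCY19} for $p<1$. No such variational formulation is available for $k<n$, but the notion of solution carries over. Let $\mu_j$ be the $j$-th area measure of a convex body $K\ni0$, normalized so that in the smooth case its density is the $j$-th elementary symmetric function $\si_j$ of the principal radii. Since $S_k=\si_{n-k}/\si_n$, equation \eqref{main eq} reads
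\begin{equation}\label{measure eq}
d\mu_n=fs^{p-1}d\mu_{n-k}\quad(p>1),\qquad s^{1-p}d\mu_n=f\,d\mu_{n-k}\quad(p<1).
\end{equation}
Below, convex bodies have interior points, and \emph{strictly convex} means that all principal curvatures are positive. Our main result is the following.

\begin{thm}\label{main thm}
Let $1\le k<n$, $1-k<p<k+1$, $p\ne1$ and $\ell\geq2$. For every positive $f\in C^\ell(\bbS^n)$ there is a convex body $K\ni0$ satisfying \eqref{measure eq}. On $\{s>0\}$ its support function is $C^{\ell+1,\alpha}$-smooth for all $0<\alpha<1$, the principal radii are positive, and \eqref{main eq} holds. Moreover:
\begin{enumerate}
\item If $p>1$, then $\partial K\setminus\{0\}$ is $C^{\ell+1,\alpha}$-smooth and strictly convex.
\item If $p<1$, then the spherically convex set $\{s=0\}$ is empty or has dimension at most $\frac{k+p-1}{2}$. The part of $\partial K$ with normals in this set consists of at most one facet and a set of zero area.
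\end{enumerate}
\end{thm}

The proof rests on an estimate which, in particular, applies to every smooth solution.

\begin{thm}\label{compactness thm}
Let $k,p$ be as above and let $f$ be smooth and positive. Every smooth, strictly convex solution of \eqref{main eq} with $s>0$ has inradius at least $1/C$, lies in the ball of radius $C$ about the origin, and has principal radii at most $C/s$. Here $C$ depends only on $n,k,p,\min f$ and $\|f\|_{C^2}$.
\end{thm}

The origin does reach the boundary. For $p>1$ this can be unavoidable, so the Question has a negative answer for general $f$ in the smooth class.

\begin{thm}\label{boundary thm}
Let $k,p$ be as above and $e\in\bbS^n$.
\begin{enumerate}
\item If $p>1$ and $A$ is large, then for $f(x)=\exp(kA\ip xe)$ equation \eqref{main eq} has no smooth, strictly convex solution with $s>0$.
\item If $p<1$, then for some smooth, positive $f$ there is a solution as in Theorem \ref{main thm} with $0\in\partial K$.
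\end{enumerate}
\end{thm}

We do not decide whether, for $p<1$, some $f$ has no smooth solution, and we do not treat $p\le1-k$. For $1-k<p<1$, solutions of \eqref{main eq} are the self-similar shrinkers of the flow with speed $(f(\nu)S_k)^a$, where $a=\frac1{1-p}>\frac1k$. For the mean curvature they are classical.

\begin{cor}\label{flow cor}
For every $a>1$ and every positive $f\in C^2(\bbS^n)$, $n\geq2$, there is a closed, convex $C^2$ hypersurface satisfying $(f(\nu)S_1)^a=\ip X\nu$.
\end{cor}

For $p>1$ we use the gradient estimate of \cite{HI24}. The main work is for $p<1$, where that estimate is not available. One has to exclude long cylinders and, in the absence of symmetry, thin cones and wedges with the origin on their edge; the latter difficulty appears for $k=n$ in \cite{BS24}. We compare the semi-axes of the John ellipsoid in two ways. Volume estimates for the sublevel sets of $s$ give information at the shortest axis. A localized version of the test function of Brendle, Choi and Daskalopoulos \cite{BCD17}, used for $S_k$ and constant $f$ in \cite{GLM18}, gives information at the longest axis. A log-concave function of the scale connects the two.

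To keep the origin inside the body during the degree argument, we enlarge $f$ on a single small cap. This factor plays the role of the exponential weight of Sheng, Trudinger and Wang \cite{STW04}, but it does not survive in the limiting equation. A single cap can carry only a fixed fraction of the surface area, and for this reason our estimates are insensitive to it.

\section{Preparation}
We write $g,\nabla$ for the round metric of $\bbS^n$ and its connection, and put $\tau[v]=\nabla^2v+vg$. In this section $f$ is smooth, and a \emph{solution} is a smooth function $s>0$ with $\tau=\tau[s]>0$. We denote by $K$ its convex body, by $r$ the inradius, and by $\la_1\le\dots\le\la_n$ the eigenvalues of $\tau$. Support functions are extended $1$-homogeneously, and $h_L$ is the support function of $L$. Set
\[
X=sx+\nabla s,\qquad \rho=|X|,\qquad R=\max s=\max\rho,\qquad q=\frac{p-1}k.
\]
Thus $0<|q|<1$. Unless stated otherwise, $c$ and $C$ are positive constants depending only on $n,k,p,\min f$ and $\|f\|_{C^2}$. For the convex geometry we refer to \cite{Sch14}.

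The function $F=(\si_n/\si_{n-k})^{1/k}=S_k^{-1/k}$ is increasing, concave and $1$-homogeneous. Hence $F^{ij}B_{ij}\geq F(B)$ for $B>0$. Moreover,
\begin{equation}\label{F bounds}
\tbinom nk^{-1}\la_1\cdots\la_k\le F^k\le\la_1\cdots\la_k.
\end{equation}
We compute in orthonormal frames diagonalizing $\tau$. The numbers $\theta_i=F^{ii}\la_i/F$ are positive and sum to one. In terms of $\kappa_i=1/\la_i$ they equal $\frac1k\kappa_i\partial_{\kappa_i}\log S_k$, so $\theta_1\geq\dots\geq\theta_n$, and in particular $\theta_n\le\frac12$. As $\nabla\tau$ is totally symmetric,
\begin{equation}\label{rho eq}
\tfrac12(\rho^2)_i=\la_is_i,\qquad
\tfrac12F^{ii}(\rho^2)_{ii}=\ip{\nabla F}{\nabla s}+F^{ii}\la_i^2-sF.
\end{equation}

The next lemma is a weighted, anisotropic form of the computation in \cite{BCD17,GLM18}.

\begin{lemma}\label{max lemma}
Let $s$ solve $F(\tau[s])=\psi\,\Phi(s)$, where $\psi$ and $\Phi$ are smooth and positive. Let $\phi$ be smooth and $0\le\beta\le1$. Suppose that $\phi\la_n-\frac\beta2\rho^2$ has a local maximum at $x_0$, and that $0<\phi\le s$ there. Put $t=\phi/s$, $q_1=s\Phi'/\Phi$ and $q_2=s^2\Phi''/\Phi$. Then at $x_0$,
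\begin{equation}\label{max ineq}
\phi\la_n\Big(\frac{F^{ij}\tau[\phi]_{ij}}F+q_1t-\beta\Big)+\cQ\le C'sR,
\end{equation}
where $C'$ depends only on bounds for $q_1$, $\nabla\log\psi$ and $\nabla^2\log\psi$ at $x_0$, and
\[
\cQ=q_2t^2s_n^2-\beta q_1t|\nabla s|^2+2\sum_{j<n}\theta_j\phi_j(\phi_j-\beta s_j)-2\theta_n\phi_n(\phi_n-\beta s_n).
\]
\end{lemma}

\begin{proof}
Near $x_0$ define $\varphi$ by requiring $\phi\varphi-\frac\beta2\rho^2$ to equal the maximal value. Then $\varphi\geq\la_n$, with equality at $x_0$. By the eigenvalue perturbation lemma \cite[Lem. 5]{BCD17}, at $x_0$ we have $\nabla_i\tau_{ab}=\varphi_i\de_{ab}$ whenever $\la_a=\la_b=\la_n$, and
\[
\varphi_{ii}\geq\nabla^2_{ii}\tau_{nn}+2\sum_{\la_j<\la_n}\frac{(\nabla_i\tau_{nj})^2}{\la_n-\la_j}.
\]
In particular $\nabla_n\tau_{nj}=\varphi_j$, and this vanishes if $j<n$ and $\la_j=\la_n$. On the sphere, $\nabla^2_{ii}\tau_{nn}=\nabla^2_{nn}\tau_{ii}+\la_n-\la_i$. The concavity of $F$ gives
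\[
F^{ii}\nabla^2_{nn}\tau_{ii}\geq\nabla^2_{nn}F+2\sum_{\la_j<\la_n}\frac{F^{jj}-F^{nn}}{\la_n-\la_j}\varphi_j^2.
\]
Therefore
\[
F^{ii}\varphi_{ii}\geq\nabla^2_{nn}F-F+\la_n\sum_iF^{ii}+2\sum_{\la_j<\la_n}\frac{F^{jj}\varphi_j^2}{\la_n-\la_j}.
\]
Apply $F^{ii}\nabla^2_{ii}$ to the constant $\phi\varphi-\frac\beta2\rho^2$. By \eqref{rho eq} and $F^{ii}\la_i^2\le F\la_n$,
\begin{equation}\label{second order}
\begin{split}
0\geq{}&\la_nF^{ii}\tau[\phi]_{ii}+\phi(\nabla^2_{nn}F-F)-\beta\big(\ip{\nabla F}{\nabla s}+F\la_n\big)\\
&+2\sum_jF^{jj}\phi_j\varphi_j+2\phi\sum_{\la_j<\la_n}\frac{F^{jj}\varphi_j^2}{\la_n-\la_j}.
\end{split}
\end{equation}
With $b_j=\phi_j-\beta s_j$, the first derivatives satisfy $\phi\varphi_j=-(\la_n-\la_j)\phi_j-\la_jb_j$. If $\la_j<\la_n$, the terms with index $j$ in the second line of \eqref{second order} sum to
\[
\frac{2F\theta_j}\phi\,b_j\Big(\phi_j+\frac{\la_jb_j}{\la_n-\la_j}\Big)\geq\frac{2F\theta_j}\phi\,\phi_jb_j.
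\]
If $j<n$ and $\la_j=\la_n$, then $\varphi_j=b_j=0$. The term $j=n$ equals $-2F\theta_n\phi_nb_n/\phi$. Finally, the equation yields
\[
\frac{\nabla F}F=q_1\frac{\nabla s}s+\nabla\log\psi,\qquad
\frac{\nabla^2_{nn}F}F=q_1\frac{\la_n-s}s+q_2\frac{s_n^2}{s^2}+2q_1\frac{s_n\psi_n}{s\psi}+\frac{\psi_{nn}}\psi.
\]
Multiplying \eqref{second order} by $\phi/F$ gives \eqref{max ineq}.
\end{proof}

Taking $\phi=s$ and $\beta=0$, we see that if $q_1\geq q$ and $q_1,q_2$ are bounded, then
\begin{equation}\label{crude}
s\la_n\le C''R^2\quad\text{on }\bbS^n,
\end{equation}
with $C''$ depending on $q$, on these bounds and on $\|\log\psi\|_{C^2}$.

\subsection{Apriori estimates for $p>1$}
Here $0<q<1$. Fix a smooth, positive function $\Phi_1$ on $(0,\infty)$ which equals $t^q$ for $t\geq1$, is a multiple of $t^2$ for $t\le\frac12$, and satisfies $q\le t\Phi_1'/\Phi_1\le2$. For $0<\de\le1$ put $\Phi_\de(t)=\de^q\Phi_1(t/\de)$, and let $\Phi_0(t)=t^q$. Then $\Phi_\de(t)\le t^q$, with equality for $t\geq\de$, and $q_1,q_2$ are bounded independently of $\de$.

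The first inequality below is the gradient estimate of \cite[Lem. 2.2]{HI24}; we repeat the short proof to track the constant. For the passage to the second one, compare \cite{Gua23}.

\begin{lemma}\label{gradient lemma}
Let $s$ solve $F(\tau[s])=\psi\,\Phi_\de(s)$, where $|\nabla\log\psi|\le A$ and $A\geq1$. Then for every $e\in\bbS^n$,
\[
\rho^2\le CA^2R^{2-q}s^q,\qquad R\le CA^{2/q}r,\qquad r\le CR^q\max_{\ip xe\le0}\psi,
\]
where $C$ depends only on $n,k,p$.
\end{lemma}

\begin{proof}
At a maximum of $\zeta=\rho^2/s^q$ we have $\nabla\log\rho^2=q\nabla\log s$. Hence, by \eqref{rho eq},
\[
0\geq F^{ii}(\log\zeta)_{ii}\geq\frac2{\rho^2}\big(\ip{\nabla F}{\nabla s}-sF\big)-q\frac Fs+(q-q^2)F^{ii}\frac{s_i^2}{s^2}.
\]
Since $\ip{\nabla F}{\nabla s}\geq F(q|\nabla s|^2/s-A|\nabla s|)$, this gives
\[
q|\nabla s|^2\le2As|\nabla s|+3s^2.
\]
Thus $\rho\le CAs$ at this point, and the first inequality follows.

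Choose $X_0\in K$ with $|X_0|=R$. Let $X_0/2+dx$, with $|x|=1$, be a point of $\partial K$ nearest to $X_0/2$. Then $d\le r$, and $s(x)=\ip{X_0/2}x+d\le s(x)/2+d$, so $s(x)\le2d$. Either $d\geq R/4$, or $\rho(x)\geq R/4$ and the first inequality gives $R\le CA^{2/q}d$.

Finally, take a ball of radius $r/2$ in the interior of $K$ and move it in the direction $-e$ until it touches $\partial K$. The normal $x$ at the contact point satisfies $\ip xe<0$ and $\tau(x)\geq\frac r2g$. Hence $r\le CF\le C\psi(x)R^q$.
\end{proof}

\begin{prop}\label{prop p>1}
If $s$ solves $F(\tau[s])=f^{1/k}\Phi_\de(s)$ and $R\geq\de$, then
\[
1/C\le r\le R\le C,\qquad\rho^2\le Cs^q,\qquad s\la_n\le C,\qquad s\geq\de^2/C.
\]
\end{prop}

\begin{proof}
At the maximum of $s$ we have $\tau\le Rg$, so $R^q\le CR$ and $R\geq c$. Lemma \ref{gradient lemma} gives $R\le Cr\le CR^q$. Together with \eqref{crude}, this proves the first three assertions. At the minimum of $s$ we have $\tau\geq sg$, so $\Phi_\de(s)\geq cs$. If $s\le\de/2$ there, this says $\de^{q-2}s\geq c$.
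\end{proof}

\subsection{Apriori estimates for $p<1$}
Now $-1<q<0$. Throughout this subsection, $s$ solves
\begin{equation}\label{bump eq}
F(\tau[s])=f^{1/k}E\,s^q,
\end{equation}
where $E\geq1$ is smooth and equals $1$ outside a closed spherical cap $U$ of radius at most $\pi/3$. The cap may be empty. \emph{No constant in this subsection depends on $E$ or $U$.} Our goal is the following.

\begin{prop}\label{prop p<1}
There is $\ep_*>0$, depending only on $n,k,p,\min f$ and $\|f\|_{C^2}$, such that if $s\le\ep_*r$ on $U$, then $1/C\le r\le R\le C$.
\end{prop}

By John's theorem, $z+\cE\subset K\subset z+(n+1)\cE$ for some $z$ and some origin-centred ellipsoid $\cE$. Let $a_0\le\dots\le a_n$ be its semi-axes, along an orthonormal basis $e_0,\dots,e_n$, and let $H=h_\cE$. Since $0\in K$, we have
\[
s\le2(n+1)H,\qquad a_0\le r\le Ca_0,\qquad a_n\le R\le Ca_n.
\]
We denote by $\pi_P$ the orthogonal projection onto a subspace $P$, and by $|\cdot|$ the volume in the relevant dimension.

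Let $\dim P=k+1$. The body $\pi_PK$ has support function $s|_P$, and its matrix of radii is the restriction of $\tau$ to the tangent spaces of $\bbS^n\cap P$. The determinant of this restriction is at least $\la_1\cdots\la_k$. By \eqref{F bounds}, the surface area measure $S_P$ of $\pi_PK$ therefore satisfies
\begin{equation}\label{projection}
dS_P\geq c\,s^{p-1}dx\quad\text{on }\bbS^n\cap P.
\end{equation}
For $t>0$ consider the convex set
\[
\Om_t=\{x\in\bbR^{n+1}:|x|\le1,\ s(x)\le t\}.
\]
The next lemma is a homogeneous version of the familiar volume bound for sections of Monge--Amp\`ere subsolutions; compare \cite{Caf90}.

\begin{lemma}\label{section lemma}
If $\dim P=k+1$ and $t>0$, then $|\pi_P\Om_t|\le Ct^{\frac{k+1-p}2}$.
\end{lemma}

\begin{proof}
We first bound the section $\Om=\Om_t\cap P$. Choose $y$ and a centred ellipsoid $\cD\subset P$ with $y+\cD\subset\Om\subset y+(k+1)\cD$. Let $\Om'=y+\frac12\cD$, and let $\Sigma$ be the radial projection of $\Om'\setminus\{0\}$ to the sphere. For $x\in\Om'\setminus\{0\}$ and $v\in\frac12\cD$,
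\[
\ip{Ds(x)}v\le s(x+v)-s(x)\le t.
\]
Thus the points of $\pi_PK$ with normals in $\Sigma$ lie in $L=2t\cD^\circ$, where $\cD^\circ$ is the polar of $\cD$ in $P$. On $\Sigma$, the measure $S_P$ is therefore bounded by the surface area measure of $L\cap\pi_PK$. The monotonicity of mixed volumes gives
\[
\int_\Sigma h_L\,dS_P\le(k+1)|L|\le Ct^{k+1}/|\Om|.
\]
On the other hand, $s^{p-1}\geq t^{p-1}$ on $\Om'$. Also $h_L\geq t/2$ outside $\frac14\cD$, hence on at least half of $\Om'$. The function $h_Ls^{p-1}$ is $p$-homogeneous and $k+1+p>0$, so polar coordinates and \eqref{projection} yield
\[
t^p|\Om|\le C\int_{\Om'}h_Ls^{p-1}\le C\int_\Sigma h_L\,dS_P.
\]
Hence $|\Om_t\cap P|^2\le Ct^{k+1-p}$ for every $P$.

Now choose $y_0,\dots,y_k\in\Om_t$ maximizing $D=|\det(\pi_Py_0,\dots,\pi_Py_k)|$. By Cramer's rule, $|\pi_P\Om_t|\le2^{k+1}D$. The simplex with vertices $0,y_0,\dots,y_k$ has volume at least $D/(k+1)!$ and lies in a $(k+1)$-dimensional section of $\Om_t$. The claim follows.
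\end{proof}

\begin{lemma}\label{area lemma}
For all $t>0$,
\begin{equation}\label{area est}
\mu_n(\{s\le t\}\setminus U)\le Ca_{k+1}\cdots a_n\,t^{\frac{k+p-1}2}.
\end{equation}
Consequently,
\begin{equation}\label{short axis}
a_1\cdots a_k\le Ca_0^{\frac{k+p-1}2}.
\end{equation}
\end{lemma}

\begin{proof}
Write $\si_{n-k}(D^2s)$ as the sum of the principal minors $\det D_I^2s$, where $I\subset\{0,\dots,n\}$ has $n-k$ elements. Let $\pi_I$ and $\pi_{I^c}$ be the corresponding coordinate projections. On a slice $\pi_{I^c}x=\mathrm{const}\neq0$, the map $\pi_IDs$ is injective, has Jacobian $\det D_I^2s$, and takes values in $\pi_IK$. By Fubini's theorem and Lemma \ref{section lemma},
\begin{align*}
\frac{\mu_{n-k}(\{s\le t\})}{k+1}\le\int_{\Om_t}\si_{n-k}(D^2s)&\le\sum_I|\pi_IK|\,|\pi_{I^c}\Om_t|\\
&\le Ca_{k+1}\cdots a_n\,t^{\frac{k+1-p}2}.
\end{align*}
On $\{t/2<s\le t\}\setminus U$ we have $d\mu_n\le Ct^{p-1}d\mu_{n-k}$. Summing over the levels $2^{-j}t$, which is possible because $k+p>1$, we obtain \eqref{area est}.

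The total area $S=\mu_n(\bbS^n)$ is at least $c\,a_1\cdots a_n$. Since $\int x\,d\mu_n=0$ and $U$ has radius at most $\pi/3$, we have $\mu_n(\bbS^n\setminus U)\geq S/3$. Since $\int s\,d\mu_n=(n+1)|K|\le Ca_0S$, we have $\mu_n(\{s>C_1a_0\})\le S/6$ for a large constant $C_1$. Now \eqref{area est} with $t=C_1a_0$ gives \eqref{short axis}.
\end{proof}

To compare the axes, define
\[
V=a_0\cdots a_k,\qquad m(t)=t^p\prod_{i=0}^k\min\{1,t/a_i\}\quad(a_0\le t\le a_k).
\]
On $[a_i,a_{i+1}]$ the function $m$ is a multiple of $t^{k+p-i}$. Hence $\log m$ is concave in $\log t$. Note also that $m(a_k)=a_k^p$. Put $l=\min\{k,\lceil k+p\rceil\}$, so that
\begin{equation}\label{l ineq}
k-l<\frac{k+1-p}2.
\end{equation}

\begin{lemma}\label{scale lemma}
We have
\[
V\le Cm(a_0),\qquad\max m+\int_{a_0}^{a_k}m(t)\frac{dt}t\le CV,\qquad a_l\le Ca_0.
\]
\end{lemma}

\begin{proof}
The first inequality is the square of \eqref{short axis}, rearranged. Let $P$ be the span of $e_0,\dots,e_k$. By $s\le CH$, \eqref{projection} and the monotonicity of mixed volumes,
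\[
\int_{\bbS^n\cap P}H^p\le C\int H\,dS_P\le C|\pi_P\cE|\le CV.
\]
For $a_0\le t\le a_k$ consider the box
\[
B_t=\{x\in P:\tfrac12\min\{1,t/a_i\}\le x_i\le\min\{1,t/a_i\},\ 0\le i\le k\}.
\]
On $B_t$, both $|x|$ and $H(x)/t$ lie in $[\frac12,\sqrt{k+1}]$. Thus $m(t)\le C\int_{B_t}H^p$, and a given $x$ belongs to $B_t$ only for a set of $t$ whose $dt/t$-measure is at most $C$. This proves the second inequality. Finally,
\[
\prod_{i<l}(a_{i+1}/a_i)^{k+p-i}=m(a_l)/m(a_0)\le C,
\]
and all the exponents are positive. Hence $a_l\le Ca_0$.
\end{proof}

We next construct the weights for Lemma \ref{max lemma}. Let $\cE_i\subset\cE$ be the ellipsoid with semi-axis $\min\{a_i,a_j\}$ along $e_j$, for $0\le j\le n$, and set
\[
Z=z+\frac1{2k}\sum_{i=0}^{k-1}\cE_i\subset K,\qquad F_Z=F(\tau[h_Z]).
\]
Write $h_{\cE_i}(x)=|A_ix|$ with $A_i$ diagonal. If $|x|=1$ and $v\in\operatorname{span}\{e_i,\dots,e_n\}$ is orthogonal to $A_i^2x$, then
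\[
D^2h_{\cE_i}(v,v)=a_i^2|v|^2/|A_ix|\geq a_i|v|^2.
\]
Such vectors form a space of dimension at least $n-i$. So the $(i+1)$-th smallest principal radius of $Z$ is everywhere at least $a_i/(2k)$, and by \eqref{F bounds},
\begin{equation}\label{FZ}
F_Z^k\geq c\,a_0\cdots a_{k-1}\quad\text{on }\bbS^n.
\end{equation}
The function $w=s-h_Z$ satisfies $H/2\le w\le CH$ and $|\nabla w|\le2R$. Define
\[
\si=\tfrac12\min\{-q,1+q\},\qquad\beta=1+q-\si\in(0,1),
\]
and for $0<\ep\le\si/2$ let
\[
\phi_\ep=s-\ep w,\qquad M(\ep)=\max_{\bbS^n}\Big(\phi_\ep\la_n-\frac\beta2\rho^2\Big).
\]
As $\phi_\ep=(1-\ep)s+\ep h_Z$, we have
\begin{equation}\label{Lphi}
F^{ij}\tau[\phi_\ep]_{ij}\geq(1-\ep)F+\ep F_Z.
\end{equation}
Call $\ep$ \emph{admissible} if $s<\ep a_0/2$ on $U$. In that case $\phi_\ep<0$ on $U$, so a positive maximum of $\phi_\ep\la_n$ is attained outside $U$. Lemma \ref{max lemma} with zero in place of $\beta$, together with $1-\ep+qt\geq\frac{1+q}2$, then gives
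\begin{equation}\label{interior}
\phi_\ep\la_n\le CR^2\quad\text{for all admissible }\ep,
\end{equation}
with $C$ independent of $\ep$. We also need a lower bound for $M$. It fails for general thin bodies with a vertex at the origin, so the equation must be used.

\begin{lemma}\label{lower lemma}
There are positive constants $\om,\ep_0,C_2$, with the usual dependence, such that if $R\geq C_2a_0$, then $M(\ep)\geq\om^2R^2$ for all $0<\ep\le\ep_0$.
\end{lemma}

\begin{proof}
In this proof, $c$ and $C$ do not depend on $\om$. We take $\om$ small, and then $\ep_0$ small and $C_2$ large in terms of $\om$. Suppose that $M(\ep)<\om^2R^2$. We claim that for each $0\le i\le l$ there is $y_i\in\bbS^n$ with
\begin{equation}\label{yi}
|y_i-e_i|\le\frac{Ca_0}{\om R},\qquad s(y_i)\le C\om^{1/3}a_0.
\end{equation}

We may assume $z_n\geq0$. Let $\eta=C_3a_0/a_n$ and $x=e_i+\eta e_n$. Since $a_i\le Ca_0$, the $i$-th coordinate is bounded by $Ca_0$ on $K$. The point $X=Ds(x)$ satisfies $\ip Xx\geq\ip{z+a_ne_n}x$, and hence $\eta X_n\geq\eta a_n-Ca_0$. For a large constant $C_3$ this gives $X_n\geq a_n/2$. At $\bar x=x/|x|$ we thus have
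\[
\rho\geq cR,\qquad s\le CH\le Ca_0,\qquad|\bar x-e_i|\le Ca_0/R.
\]
Starting at $\bar x$, follow the gradient line of $-s$ on $\bbS^n$ until $s\le\om^{1/3}a_0$ or $\rho\le\om R$, and call the end point $y_i$. Along the way $|\nabla s|\geq\om R/2$, so the curve has length at most $Ca_0/(\om R)$. Consequently $w\le CH\le Ca_0/\om$ on the curve, and $\phi_\ep\geq s/2$ on it if $\ep_0\le c\,\om^{4/3}$. Our assumption on $M(\ep)$ then gives
\[
s\la_n\le2\om^2R^2+\rho^2\le3\rho^2.
\]
Using $s$ as the parameter of the curve and \eqref{rho eq}, we find
\[
\frac{d\log\rho}{d\log s}=\frac{s\,\tau(\nabla s,\nabla s)}{\rho^2|\nabla s|^2}\le3.
\]
If the curve stops because $\rho=\om R$, it follows that $(s(y_i)/s(\bar x))^3\le C\om$. In either case \eqref{yi} holds.

Let $t=C\om^{1/3}a_0$. The convex set $\Om_t$ contains $0$, the points $y_0,\dots,y_l$, and the points $c\,\om^{1/3}(a_0/a_i)e_i$ for $l<i\le k$. Let $P$ be the span of $e_0,\dots,e_k$. For $C_2$ large, \eqref{yi} and \eqref{short axis} give
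\[
|\pi_P\Om_t|\geq c\,\om^{\frac{k-l}3}\frac{a_0^{k-l}}{a_{l+1}\cdots a_k}\geq c\,\om^{\frac{k-l}3}\frac{a_0^k}{a_1\cdots a_k}\geq c\,\om^{\frac{k-l}3}a_0^{\frac{k+1-p}2}.
\]
By Lemma \ref{section lemma}, $\om^{k-l}\le C\om^{\frac{k+1-p}2}$. For small $\om$ this contradicts \eqref{l ineq}.
\end{proof}

From now on $\om$ is fixed and is absorbed into the constants.

\begin{lemma}\label{tip lemma}
There is $\ep_*>0$ such that if $s\le\ep_*r$ on $U$ and $R\geq C_2a_0$, then
\begin{equation}\label{long axis}
a_0\cdots a_{k-1}\le CR^{p-1}.
\end{equation}
\end{lemma}

\begin{proof}
Let $N$ be a large integer, to be fixed below, and let
\[
\ep_j=2^{-j}\min\{\ep_0,\si/2,1/N\},\qquad 1\le j\le N+1.
\]
Choose $\ep_*$ so small that all these numbers are admissible. By \eqref{interior} and Lemma \ref{lower lemma},
\[
\om^2R^2\le M(\ep_j)\le CR^2.
\]
Hence there is $j\le N$ such that $\ep=\ep_j$ satisfies $M(\ep/2)-M(\ep)\le CR^2/N$. Let $M(\ep)$ be attained at $x_0$, and write $\phi=\phi_\ep$. At $x_0$ we have $s\la_n\geq\phi\la_n\geq\om^2R^2$, so $x_0\notin U$. Also $M(\ep/2)\geq M(\ep)+\frac\ep2w\la_n$. Therefore $t=\phi/s$ satisfies
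\[
0\le1-t=\frac{\ep w\la_n}{s\la_n}\le\frac CN,\qquad\text{and}\qquad|\nabla\phi-\nabla s|\le\frac{2R}N.
\]

Apply Lemma \ref{max lemma}, with $q_1=q$ and $q_2=q(q-1)$. Replacing $t$ by $1$ and $\nabla\phi$ by $\nabla s$ changes $\cQ$ by at most $CR^2/N$. After this replacement, the coefficient of $s_j^2$ is positive for $j<n$. Since $\theta_n\le\frac12$, the coefficient of $s_n^2$ is at least
\[
|q|(1+|q|+\beta)-(1-\beta)=|q|-\si(1+|q|)\geq0.
\]
Thus $\cQ\geq-CR^2/N$. By \eqref{Lphi} and $qt\geq q$, the bracket in \eqref{max ineq} is at least $\si/2+\ep F_Z/F$. We conclude that
\[
\om^2R^2\Big(\frac\si2+\ep\frac{F_Z}F\Big)\le CsR+\frac{CR^2}N\quad\text{at }x_0.
\]
Fix $N$ so that the last term is at most $\si\om^2R^2/4$. Then $s(x_0)\geq cR$ and $F_Z\le CF$ at $x_0$. As $x_0\notin U$, we have $F\le Cs^q\le CR^q$ there, and \eqref{long axis} follows from \eqref{FZ}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop p<1}]
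Suppose $R\geq C_2a_0$. By \eqref{long axis},
\[
V\le Ca_kR^{p-1}=Cm(a_k)\Big(\frac{a_k}R\Big)^{1-p}.
\]
Since $m(a_k)\le CV$, this gives $R\le Ca_k$. It also gives $m(a_k)\geq cV$. By Lemma \ref{scale lemma}, $m(a_0)\geq cV$ as well. As $\log m$ is concave in $\log t$, we get $m\geq cV$ on the whole interval $[a_0,a_k]$. The integral bound in Lemma \ref{scale lemma} now yields $\log(a_k/a_0)\le C$.

Thus $R\le Ca_0$ in all cases. Then $V$ is comparable both to $a_0^{k+1}$ and to $m(a_0)$, and $m(a_0)$ is comparable to $a_0^p$. Hence $c\le a_0\le C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{compactness thm}]
Use Proposition \ref{prop p>1} with $\de=0$, or Proposition \ref{prop p<1} with $U=\emptyset$ together with \eqref{crude}.
\end{proof}

\section{Existence of solutions}
We rely on two known results. First, for constant $f$ every smooth, strictly convex solution of \eqref{main eq} is a sphere. This is \cite[Satz 6.4]{Sim67} for $1<p<k+1$, and the main theorem of \cite{GLM18} for $1-k<p<1$. Second, by \cite[Sec. 3]{HI24}, which follows \cite{GG02}, for positive $v,b\in C^4(\bbS^n)$ the equation
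\begin{equation}\label{aux}
F(\nabla^2s+vg)=b\,s^{3/2}
\end{equation}
has a unique positive solution $s\in C^{5,\alpha}$ with $\nabla^2s+vg>0$. Its $C^{5,\alpha}$ norm is bounded in terms of the $C^4$ norms and the minima of $v$ and $b$.

We shall also use a standard variant of Borsuk's theorem; compare \cite{Kom88}.

\begin{lemma}\label{parity}
Let $J$ be a linear isometric involution of a Banach space, and let $\cO'$ be a bounded, open, invariant set such that $J$ has no fixed point in $\overline{\cO'}$. If $T$ is a compact map on $\overline{\cO'}$ which commutes with $J$ and has no fixed point on $\partial\cO'$, then $\deg(I-T,\cO',0)$ is even.
\end{lemma}

\begin{proof}
By approximating and averaging over $J$, we may assume that the space is finite dimensional and $T$ is smooth. Cover $\overline{\cO'}$ by the positivity sets of finitely many smooth functions $\chi_i\geq0$, each with support disjoint from its image under $J$. Add the equivariant map $\sum_i(\chi_i(v)y_i+\chi_i(Jv)Jy_i)$ to $T$. By Sard's theorem, for almost all small vectors $y_i$ the fixed points are nondegenerate. They occur in pairs $\{v,Jv\}$.
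\end{proof}

Assume for the moment that $f$ is smooth, and put
\[
f_\gamma=(1-\gamma)\tbinom nk^{-1}+\gamma f,\qquad0\le\gamma\le1.
\]
Choose $\ep_*$ and $C_*>2$ such that, for all $f_\gamma$, Propositions \ref{prop p>1} and \ref{prop p<1} give $2/C_*\le r\le R\le C_*/2$. Let $\mathcal K$ be the set of positive support functions $v\in C^4(\bbS^n)$ with $\max v\le C_*$ whose bodies have inradius at least $1/C_*$. Let $\de>0$ be so small that
\[
\de\le\frac1{4C_*},\qquad5C_*^3\de\le\ep_*.
\]
For $p>1$ we put $\Psi[v]=\Phi_\de(v)$.

For $p<1$ we first locate a cap. Let $v\in\mathcal K$ with $\min v<2\de$, and define
\[
\xi=\int_{\bbS^n}(2\de-v)_+\,x\,dx.
\]
There is $y$ with $|y|\le C_*$ and $v\geq\ip yx+1/C_*$. On $\{v<2\de\}$ we thus have $\ip yx\le-1/(2C_*)$, so that
\[
|\xi|\geq\frac1{2C_*^2}\int_{\bbS^n}(2\de-v)_+\,dx>0.
\]
Put $u=\xi/|\xi|$ and $U=\{x\in\bbS^n:|x-u|\le\de\}$. Since $v$ is sublinear, $v(u)\le4C_*^2\de$. Therefore
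\begin{equation}\label{cap}
v\le5C_*^2\de\le\ep_*/C_*\quad\text{on }U.
\end{equation}
Fix a smooth $\chi\geq0$ which equals $1$ on $[0,\frac12]$ and vanishes on $[1,\infty)$. For a constant $\Lambda$ to be chosen, define
\[
E[v](x)=1+\Lambda\Big(1-\frac{\min v}\de\Big)_+\chi\Big(\frac{|x-u|}\de\Big),\qquad\Psi[v]=E[v]\,v^q.
\]
If $\min v\geq\de$, we understand $E[v]=1$ and $U=\emptyset$.

In both cases, $\Psi:\mathcal K\to C^4(\bbS^n)$ is continuous and commutes with the involution $Jv(x)=v(-x)$. Moreover, $\Psi[v]=v^q$ if $\min v\geq\de$. We consider
\begin{equation}\label{approx eq}
F(\tau[s])=f_\gamma^{1/k}\Psi[s],\qquad s\in\mathcal K,\quad\tau[s]>0.
\end{equation}

\begin{prop}\label{approx prop}
For a suitable $\Lambda=\Lambda(\de)$, equation \eqref{approx eq} has a solution for $\gamma=1$.
\end{prop}

\begin{proof}
Solutions of \eqref{approx eq} are smooth. By \eqref{cap} and Propositions \ref{prop p>1} and \ref{prop p<1}, they satisfy $2/C_*\le r\le R\le C_*/2$.

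We claim that $s\geq c_\de>0$. For $p>1$ this is contained in Proposition \ref{prop p>1}. If $p<1$ and $\min s\le\de/2$, then $\si_1\geq F\geq c\Lambda$ on $\{|x-u|\le\de/2\}$. On the other hand, $\int\si_1=n\int s\le C$. This is impossible once $\Lambda$ is large in terms of $\de$, and we fix such a $\Lambda$.

Now \eqref{crude} bounds $\la_n$ from above, and then \eqref{F bounds} bounds $\la_1$ from below. The Evans--Krylov and Schauder estimates give $\|s\|_{C^4}\le C_\de$. These bounds are uniform in $\gamma$.

Let $\cO\subset C^4(\bbS^n)$ be the bounded, open, $J$-invariant set defined by
\[
\tau[v]>0,\quad c_\de/2<v<C_*,\quad\text{inradius}>1/C_*,\quad\|v\|_{C^4}<2C_\de.
\]
For $v\in\overline\cO$, let $T_\gamma(v)$ be the solution of \eqref{aux} with $b=f_\gamma^{1/k}\Psi[v]v^{-3/2}$. This is a compact homotopy, and its fixed points are the solutions of \eqref{approx eq}. By the estimates above, none of them lies on $\partial\cO$. It therefore suffices to show that $\deg(I-T_0,\cO,0)$ is odd.

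The map $T_0$ commutes with $J$. An even fixed point has $\min s=r>\de$, so it solves \eqref{main eq} with constant data. By the uniqueness result it is $s\equiv1$. Near this point $\Psi[v]=v^q$, and $T_0$ is continuously differentiable by the implicit function theorem. The equation $T_0'(1)\eta=\eta$ reads
\[
\Delta\eta+n(1-q)\eta=0.
\]
Since $0<|q|<1$, the number $n(1-q)$ lies in $(0,2n)\setminus\{n\}$, which contains no eigenvalue of $-\Delta$. Hence $s\equiv1$ is isolated and has index $\pm1$. The remaining fixed points form a compact, $J$-invariant set containing no even function. By Lemma \ref{parity}, they contribute an even number to the degree.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main thm}]
Choose smooth functions $f_j\to f$ in $C^\ell$ and numbers $\de_j\to0$. The constants $C_*$ and $\ep_*$ can be taken independent of $j$. Let $s_j$ be the solutions from Proposition \ref{approx prop}, with bodies $K_j$ and, if $p<1$, caps $U_j$. Along a subsequence, $K_j$ converges to a convex body $K\ni0$ of inradius at least $1/C_*$. Then $s_j\to s$ uniformly, and the area measures converge weakly.

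If $p>1$, then $\Phi_{\de_j}(s_j)\to s^q$ uniformly, and \eqref{measure eq} follows. If $p<1$, the measure
\[
s_j^{1-p}d\mu_n(K_j,\cdot)-f_j\,d\mu_{n-k}(K_j,\cdot)
\]
is nonnegative and is supported in $U_j$. By \eqref{cap} its mass is at most $C\de_j^{1-p}$, and \eqref{measure eq} follows again.

On a compact subset of $\{s>0\}$ we have $\Psi[s_j]=s_j^q$ for large $j$. The principal radii of $K_j$ are uniformly bounded there. For $p>1$ this is Proposition \ref{prop p>1}. For $p<1$ it is \eqref{interior}, because any fixed small $\ep$ is admissible for large $j$. By \eqref{F bounds} the radii are also bounded from below. The interior Evans--Krylov and Schauder estimates now show that $s\in C^{\ell+1,\alpha}$, $\tau[s]>0$ and \eqref{main eq} holds on $\{s>0\}$. In particular, $\partial K$ is $C^{\ell+1,\alpha}$-smooth and strictly convex near each point that has a normal in this set.

To prove (1), let $Y\in\partial K$ have outer unit normal $x$. The points of $K_j$ nearest to $Y+x$ converge to $Y$, and their normals converge to $x$. Proposition \ref{prop p>1} gives $|Y|^2\le Cs(x)^q$. Hence $s(x)>0$ if $Y\neq0$.

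To prove (2), note that Lemma \ref{section lemma} passes to the limit, because the set $\Om_t$ of $K$ is contained in the set $\Om_{2t}$ of $K_j$ for large $j$. Suppose that the convex cone $\{s=0\}\subset\bbR^{n+1}$ has dimension $d\geq1$. For small $t$, the set $\Om_t$ contains the part of this cone in the unit ball, and also the ball of radius $t/R$. It therefore has a $(k+1)$-dimensional projection of volume at least $c_Kt^{\max\{k+1-d,0\}}$, with $c_K>0$. Letting $t\to0$ yields
\[
k+1-d\geq\frac{k+1-p}2,\qquad\text{that is,}\qquad d-1\le\frac{k+p-1}2.
\]
Finally, after passing to a subsequence, the caps $U_j$ are empty or shrink to a point $u$. By \eqref{area est} and weak convergence, every open set with closure in $\{s<t\}\setminus\{u\}$ has $\mu_n(K,\cdot)$-measure at most $Ct^{\frac{k+p-1}2}$. Hence $\mu_n(K,\{s=0\}\setminus\{u\})=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{flow cor}]
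Take $k=1$ and $p=1-1/a\in(0,1)$ in the preceding proof. The mean curvature of $\partial K_j$ is $s_j^{1-p}/(f_jE[s_j])$. It is uniformly bounded, and by \eqref{cap} it differs from $s_j^{1-p}/f_j$ by at most $C\de_j^{1-p}$. By convexity, local graph representations of $\partial K_j$ are bounded in $C^{1,1}$. Thus $\partial K$ is $C^{1,1}$ and satisfies $S_1=\ip X\nu^{1-p}/f(\nu)$ almost everywhere. The right-hand side is H\"older continuous, so $\partial K$ is $C^2$ by Schauder theory.
\end{proof}

\subsection{The origin on the boundary}
\begin{proof}[Proof of Theorem \ref{boundary thm}]
(1) Suppose that $s>0$ is a smooth, strictly convex solution. In this part, constants depend only on $n,k,p$. Lemma \ref{gradient lemma}, with $\de=0$ and $\psi=\exp(A\ip xe)$, gives $R^{1-q}\le CA^{2/q}$. On the cap $D=\{\ip xe\geq\frac12\}$ we obtain, for large $A$,
\[
\Delta s=\si_1-ns\geq\big(\exp(A/2)-nR^{1-q}\big)s^q\geq\exp(A/3)\,s^q.
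\]
The $C^2$ function $\bar s=R\,(2-2\ip xe)^{1/(1-q)}$ satisfies $\bar s\geq s$ on $\partial D$, and
\[
\Delta\bar s\le CR^{1-q}\bar s^{\,q}\le\exp(A/3)\,\bar s^{\,q}\quad\text{in }D.
\]
Hence $s-\bar s$ has no positive maximum in $D$. It follows that $s(e)\le\bar s(e)=0$, a contradiction.

(2) We adapt a well-known example for $k=n$; compare \cite{HLYZ05}. Near $e$ write $x=(e+y)/\sqrt{1+|y|^2}$ with $y\perp e$, and put
\[
s=\frac{|y|^a}{\sqrt{1+|y|^2}},\qquad a=\frac2{1-q}>1.
\]
This is the support function of a convex graph through the origin, which is smooth and strictly convex away from the origin. Close it up, away from the origin, to a convex hypersurface with the same property. Near $e$ the principal radii are
\[
a|y|^{a-2}(1+|y|^2)^{1/2}\quad(n-1\text{ times}),\qquad a(a-1)|y|^{a-2}(1+|y|^2)^{3/2}.
\]
Since $aq=a-2$, the function $f=F^k/s^{p-1}$ is near $e$ a smooth, positive function of $|y|^2$. It therefore extends smoothly and positively to $\bbS^n$. Neither $\mu_n$ nor $\mu_{n-k}$ charges the point $e$, because the face with normal $e$ is a single point. Hence \eqref{measure eq} holds, while $s(e)=0$.
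\end{proof}

\end{document}
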